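\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title{The Delaunay tessellation of the stable process:\\ simultaneous points of closest reach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyprianou, Rivero and Satitkanitkul found the law of the point at which an isotropic $\alpha$-stable process in $\R^d$ comes closest to a fixed centre. We consider all centres at once. We show that the range is in general position with respect to every ball that it avoids, and that it generates a Delaunay tessellation. We find the intensity of the Delaunay simplices in closed form, and with it the exact law of the simplex containing a given point. The formula has a M\"obius invariant form, and shows that the shapes of the simplices have the same distribution for every $\alpha$, Brownian motion included. It is one case of an $n$-tuple law for the simultaneous contacts of the path with any smooth family of spheres. As an application, we compute the leading term of the mean Euler characteristic of the planar stable sausage. It changes sign at $\alpha=1/\log2$.
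\end{abstract}

\section{Introduction and main results}

Let $X=(X_t,t\ge0)$, with probabilities $\P_x$, $x\in\R^d$, be the L\'evy process with characteristic exponent $|\theta|^\alpha$. Throughout,
\[
d\ge2,\qquad 0<\alpha\le2,\qquad \alpha<d,
\]
so Brownian motion in dimension $d\geq3$ is included. Since $|X_t|\to\infty$, the set $\cR$ of all values $X_t$ and $X_{t-}$ is closed. We call it the range. Balls $B(c,r)$ are open unless stated otherwise. We write $\sigma$ for surface measure, $\omega_d=2\pi^{d/2}/\Gamma(d/2)$ for the area of $\mathbb S_{d-1}$, and $\sigma_1$ for the uniform probability measure on $\mathbb S_{d-1}$.

For $B=B(c,r)$ and $z\in\partial B$, put
\[
U_x(B,z)=A\left(\frac{|x-c|^2-r^2}{r^2}\right)^{\alpha/2}\frac1{|x-z|^d},
\qquad
A=\frac{\pi^{-d/2}\,\Gamma(d/2)^2}{\Gamma((d-\alpha)/2)\Gamma(\alpha/2)},
\]
with $U_x(B,z)=0$ if $x\in\overline B$. Our starting point is the following result. It is stated in \cite{KRS} for $\alpha<2$, and we recall the Brownian case in Section \ref{sec2}.

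\begin{theorem}[Kyprianou--Rivero--Satitkanitkul \cite{KRS}]\label{KRS}
For fixed $c\ne x$, the point of $\cR$ nearest to $c$ is $\P_x$-almost surely unique. It has density $z\mapsto U_x(B(c,|z-c|),z)$.
\end{theorem}

In particular, the distance from $c$ to $\cR$ has density
\begin{equation}\label{m}
m_x(c,r)=\int_{\partial B}U_x(B,z)\,\sigma({\rm d}z)=A\omega_d\,\frac{r^{d-1-\alpha}(|x-c|^2-r^2)^{\alpha/2-1}}{|x-c|^{d-2}}\,\mathbf 1(r<|x-c|).
\end{equation}

Theorem \ref{KRS} describes the range as seen from one point. Its holes, and the topology of its neighbourhoods, are governed by the exceptional centres which have several points of closest reach. These centres depend on the whole path, and a fixed centre is never one of them. Our aim is to give the exact fluctuation theory that goes with them.

Two neighbouring problems have classical solutions. If the path is replaced by a Poisson point process, one obtains the Poisson--Delaunay tessellation, whose typical cell was computed by Miles \cite{Miles}; see \cite{SW,GKT} for developments. If balls are replaced by half-spaces, one obtains the facets of the convex hull. These were counted by Barndorff-Nielsen and Baxter \cite{BNB}; see also \cite{VZ,KVZ,RW}. The first solution rests on spatial independence, which a path lacks. The second rests on cyclic rearrangement of increments, which does not respect spheres. We use radial excursions instead.

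Call a ball $B$ \emph{empty} if $B\cap\cR=\emptyset$. The points of $\partial B\cap\cR$ are then its \emph{contacts}. Let $Z$ be the set of all contacts of all empty balls. A \emph{Delaunay simplex} is the convex hull of the contacts of an empty ball which has exactly $d+1$ of them.

\begin{theorem}[The Delaunay tessellation]\label{tess}
The following hold almost surely.
\begin{itemize}
\item[(i)] The contacts of every empty ball are affinely independent. In particular, there are at most $d+1$ of them.
\item[(ii)] Each $z\in Z$ has a unique time $t=t(z)$ such that $z\in\{X_t,X_{t-}\}$. Distinct points of $Z$ have distinct times.
\item[(iii)] The set $Z$ is a countable union of sets of upper box dimension zero.
\item[(iv)] The Delaunay simplices have disjoint interiors and cover almost all of $\R^d$.
\end{itemize}
\end{theorem}

We always list contacts in the order in which they are visited. With $p_t$ denoting the density of $X_t-X_0$, scaling gives
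\[
\Lambda(z):=\int_0^\infty p_t(z)\,\frac{{\rm d}t}t=\frac{\alpha}{\omega_d|z|^d}.
\]
For distinct points $\bz=(z_0,\dots,z_k)$ of $\partial B$, define
\begin{equation}\label{g}
g_x(B,\bz)=U_x(B,z_0)\prod_{i=1}^k\Lambda(z_i-z_{i-1}).
\end{equation}
Let $\mathcal D$ be the set of Delaunay simplices, each identified with its ordered list of vertices. Our main result is as follows.

\begin{theorem}[Simplices of closest reach]\label{main}
Write $B_\bz$ for the circumscribed ball of $\bz=(z_0,\dots,z_d)$. For measurable $F\ge0$,
\[
\E_x\Big[\sum_{\bz\in\mathcal D}F(\bz)\Big]=\int_{(\R^d)^{d+1}}F(\bz)\,g_x(B_\bz,\bz)\dd z_0\cdots{\rm d}z_d .
\]
Each fixed $w\ne x$ lies almost surely in the interior of exactly one Delaunay simplex. The ordered vertices of this simplex have the probability density
\[
A\Big(\frac{\alpha}{\omega_d}\Big)^{d}
\left(\frac{|x-c|^2-r^2}{r^2}\right)_+^{\alpha/2}
\frac{\mathbf 1(w\in\operatorname{conv}\bz)}{|x-z_0|^d\,|z_0-z_1|^d\cdots|z_{d-1}-z_d|^d},
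\qquad B_\bz=B(c,r).
\]
\end{theorem}

\begin{rem}
The weight ${\rm d}t/t$ in $\Lambda$ is the continuous form of the weight that the cyclic lemma attaches to consecutive vertices of a facet of the convex hull. Thus the outcome of that lemma survives for spheres once time is integrated out.

Theorem \ref{main} also describes the convex hull of $\cR\cup\{\infty\}$ in the hyperbolic space $\R^d\times(0,\infty)$. This hull is what remains after removing the half-balls over all empty balls. The proof of Theorem \ref{tess}(iv) shows that its lowest point above $w$ has height $(r^2-|w-c|^2)^{1/2}$, where $B(c,r)$ is circumscribed about the simplex containing $w$. We therefore obtain the probability that any given point belongs to the hull.
\end{rem}

Write the vertices of a simplex as $z_i=c+ru_i$, with $\bu=(u_0,\dots,u_d)\in\mathbb S_{d-1}^{d+1}$. Let
\[
\mu({\rm d}\bu)=\frac{d!\operatorname{Vol}(\operatorname{conv}\bu)}{|u_0-u_1|^d\cdots|u_{d-1}-u_d|^d}\,\sigma_1({\rm d}u_0)\cdots\sigma_1({\rm d}u_d).
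\]
This $\sigma$-finite measure does not involve $\alpha$.

\begin{cor}[Universality of shape]\label{shape}
Let $F,\Phi\ge0$ be measurable, with $\Phi$ invariant under simultaneous rotation of its arguments. Then
\[
\E_x\Big[\sum_{\mathcal D}F(c,r)\Phi(\bu)\Big]=\alpha^d\mu(\Phi)\int_{\R^d}\int_0^\infty F(c,r)\,\frac{m_x(c,r)}{r^{d}}\dd r\dd c .
\]
Moreover, if $\mu(\Phi)<\infty$ and $K>1$, then $\P_0$-almost surely
\[
\lim_{\varepsilon\downarrow0}\frac1{\log(1/\varepsilon)}\sum_{\mathcal D}\Phi(\bu)\mathbf 1(\varepsilon<r\le1,\ |c|\le Kr)
=\alpha^d\mu(\Phi)\int_{|c|\le K}m_0(c,1)\dd c .
\]
When $d=2$, the angles $a$ and $b$ at the first and last vertices have, under $\mu$, the density
\[
\frac{\cot a+\cot b}{2\pi^2},\qquad a,b>0,\quad a+b<\pi .
\]
\end{cor}

For comparison, the density for the Poisson--Delaunay triangle is proportional to $\sin a\sin b\sin(a+b)$; see \cite{Miles}.

Theorems \ref{KRS} and \ref{main} are the two ends of a single identity. Let $0\le k\le d$, let $O\subseteq\R^{k+1}$ be open, and let $B_s=B(c(s),r(s))$, $s\in O$, be a continuously differentiable family of balls. Put
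\[
h(s,z)=|z-c(s)|-r(s),\qquad J(s,\bz)=\big|\det\big(\nabla_sh(s,z_0),\dots,\nabla_sh(s,z_k)\big)\big| .
\]
Let $\mathcal C$ be the set of pairs $(s,\bz)$ such that $B_s$ is empty, $z_0,\dots,z_k$ are distinct contacts of $B_s$ in chronological order, and $J(s,\bz)>0$.

\begin{theorem}[$n$-tuple law for a family of balls]\label{master}
For measurable $F\ge0$,
\[
\E_x\Big[\sum_{(s,\bz)\in\mathcal C}F(s,\bz)\Big]=\int_O\int_{(\partial B_s)^{k+1}}F(s,\bz)J(s,\bz)\,g_x(B_s,\bz)\,\sigma({\rm d}z_0)\cdots\sigma({\rm d}z_k)\dd s .
\]
\end{theorem}

Concentric balls give Theorem \ref{KRS}, and the family of all balls gives Theorem \ref{main}. The identity has the form of a Kac--Rice formula, cf.\ \cite{AW}, although the distance to $\cR$ is far from smooth. The idea of the proof is to perturb the ball so that each contact lies slightly closer to the centre than the one before. The contacts then become successive radial minima, whose joint intensity is accessible through \cite{KRS}. Multi-point densities for touching a \emph{fixed} boundary appear, for planar restriction measures, in Friedrich and Werner \cite{FW}.

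The formula becomes symmetric when the path ends at a finite point. For $y\neq x$, let $\P_{x,y}$ be the Doob transform of $\P_x$ by $|\cdot-y|^{\alpha-d}$. Under it $X$ is absorbed at $y$, which we include in $\cR$. For $B=B(c,r)$, put $q_B(x)=(|x-c|^2-r^2)_+/r$.

\begin{cor}[M\"obius invariant form]\label{mob}
Theorem \ref{master} holds under $\P_{x,y}$ with $g_x$ replaced by
\[
g_{x,y}(B,\bz)=A\,\frac{\big(q_B(x)q_B(y)\big)^{\alpha/2}|x-y|^{d-\alpha}}{|x-z_0|^d\,|z_k-y|^d}\prod_{i=1}^k\Lambda(z_i-z_{i-1}).
\]
The expression $g_{x,y}(B,\bz)\dd z_0\cdots{\rm d}z_k$ is unchanged by every M\"obius map which sends $B$ to a ball and $x,y$ to finite points.
\end{cor}

Our last result concerns the sausage $\cR_r=\{c:\operatorname{dist}(c,\cR)\le r\}$. The mean volume of a sausage is a question about hitting one ball, but its Euler characteristic $\chi$ is not. For the Wiener sausage the problem was studied by Last \cite{Last} and by Rataj, Spodarev and Meschenmoser \cite{RSM}, who note the absence of an analytic expression. In the plane, $\chi$ is the number of components minus the number of holes.

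\begin{theorem}[Euler characteristic of the stable sausage]\label{euler}
Let $d=2$ and $0<\alpha<2$, and let $W$ be a closed disc with $x\notin\partial W$. Then
\[
\lim_{r\downarrow0}r^\alpha\,\E_x[\chi(\cR_r\cap W)]=\frac{\sin(\pi\alpha/2)}{\pi^2}\,(1-\alpha\log2)\int_W|x-c|^{\alpha-2}\dd c .
\]
\end{theorem}

On average, then, a thin sausage has more components than holes when $\alpha<1/\log2\approx1.4427$, and more holes than components when $\alpha>1/\log 2$.

Our formulae use isotropy in an essential way. They give intensities and the law of one simplex; we do not obtain the joint law of several simplices.

The rest of the paper is organised as follows. Section \ref{sec2} contains the excursion calculation and a bound on repeated close approaches to a sphere. We prove Theorem \ref{tess} in Section \ref{sec3} and Theorem \ref{master} in Section \ref{sec4}. Theorem \ref{main} and the two corollaries are deduced in Section \ref{sec5}, and Theorem \ref{euler} in Section \ref{sec6}.

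\section{Radial excursions and close approaches}\label{sec2}

For the first two lemmas we take the centre to be the origin. We write
\[
U(x,z)=A\,(|x|^2-|z|^2)_+^{\alpha/2}\,|z|^{-\alpha}|x-z|^{-d}
\]
for the density in Theorem \ref{KRS}. The process $\log|X|$ is a time change of a L\'evy process for which $0$ is regular for both half-lines. We use two standard consequences; see \cite{KRS} and \cite[Chapter VI]{Ber}. For fixed $t$, the infimum of $|X|$ over $[0,t]$ is almost surely attained at a single time, at which $X$ is continuous. Also, almost surely no jump of $X$ starts from a radial minimum.

Let $(\mathtt g,\mathtt d)$ be a bounded excursion interval of $|X|$ above its running infimum. We call $(z,v)=(X_{\mathtt g},X_{\mathtt d})$ a \emph{ladder jump}. For $\alpha<2$, define
\[
N(z,{\rm d}v)=A'\,\frac{|z|^\alpha\,\mathbf 1(|v|<|z|)}{(|z|^2-|v|^2)^{\alpha/2}|z-v|^d}\dd v,
\qquad A'=\frac{\alpha\,\Gamma((d-\alpha)/2)}{2\pi^{d/2}\Gamma(1-\alpha/2)} .
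\]
For $\alpha=2$, define
\[
N(z,{\rm d}v)=\frac{2|z|}{(d-2)\omega_d}\,\frac{\sigma({\rm d}v)}{|z-v|^d}\qquad\text{on }\{|v|=|z|\}.
\]

\begin{lemma}\label{ladder}
For $x\ne0$, measurable $\Phi\ge0$ and a path functional $\Psi\ge0$,
\[
\E_x\Big[\sum_{(\mathtt g,\mathtt d)}\Phi(X_{\mathtt g},X_{\mathtt d})\,\Psi(X_{\mathtt d+\cdot})\Big]=\int U(x,z)\int N(z,{\rm d}v)\,\Phi(z,v)\,\E_v[\Psi]\dd z .
\]
\end{lemma}

\begin{proof}
Let $\tau_r=\inf\{t:|X_t|<r\}$. Suppose first that $\alpha<2$. From outside, a closed ball is first entered at an interior point \cite{BGR}. Every excursion interval contains a rational time, so the Markov property gives $|v|<|z|$ for all ladder jumps. At most one ladder jump has $|v|<r<|z|$, and it ends at $\tau_r$. By \cite[Corollary 1.3(i)]{KRS}, its law on $\{\tau_r<\infty\}$ is $U(x,z)N(z,{\rm d}v)\dd z$ restricted to $\{|v|<r<|z|\}$. The strong Markov property gives the lemma for $\Phi$ supported on this set. Countably many such sets cover $\{|v|<|z|\}$.

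Now let $\alpha=2$. For $r<|x|$, the point $X_{\tau_r}$ has the Poisson kernel
\[
H_r(x,z)=\frac{|x|^2-r^2}{\omega_d\,r\,|x-z|^d}
\]
as its density with respect to $\sigma$. The total mass is $(r/|x|)^{d-2}$. In the time $\log(|x|/r)$, the direction of $X_{\tau_r}$ is therefore an isotropic Feller process on the sphere, killed at rate $d-2$. The position at killing is the point of closest reach. Its density is $(d-2)H_{|z|}(x,z)/|z|=U(x,z)$, which is Theorem \ref{KRS} in this case.

The jumps of $r\mapsto X_{\tau_r}$ are the ladder jumps. Their rate per unit of radius is the off-diagonal derivative of the transition density,
\[
\lim_{a\downarrow0}a^{-1}H_{|z|-a}(z,v)=\frac{2}{\omega_d|z-v|^{d}} .
\]
The compensation formula completes the proof.
\end{proof}

The next lemma is the source of the kernel $\Lambda$. It concerns a long ladder jump followed by a very short descent.

\begin{lemma}\label{kernel}
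Fix $K>1$. As $|z|-|z'|\downarrow0$,
\[
Q_V(z,z'):=\int_VN(z,{\rm d}v)\,U(v,z')=\Lambda(z-z')+o(1).
\]
This holds uniformly over $1/K\le|z'|\le K$ and over Borel sets $V$ which contain $B(z',1/K)$ and are disjoint from $B(z,1/K)$.
\end{lemma}

\begin{proof}
Let $\nu({\rm d}v)=|z-v|^dN(z,{\rm d}v)U(v,z')$. For $\rho>|z'|$, Poisson's formula gives
\[
\int_{|v|=\rho}|v-z'|^{-d}\sigma({\rm d}v)=\frac{\omega_d\,\rho}{\rho^2-|z'|^2}.
\]
Hence, for $\alpha<2$, the total mass of $\nu$ is
\[
AA'\omega_d\frac{|z|^\alpha}{|z'|^\alpha}\int_{|z'|}^{|z|}\frac{(\rho^2-|z'|^2)^{\alpha/2-1}}{(|z|^2-\rho^2)^{\alpha/2}}\,\rho\dd\rho
=\frac{AA'\omega_d}2\frac{|z|^\alpha}{|z'|^\alpha}\,\Gamma\Big(\frac\alpha2\Big)\Gamma\Big(1-\frac\alpha2\Big)
=\frac\alpha{\omega_d}\frac{|z|^\alpha}{|z'|^\alpha}.
\]
For $\alpha=2$ we have $A=(d-2)/\omega_d$, and Poisson's formula gives the same value directly.

Bounding $|v-z'|^{-d}$ by $\delta^{-d}$ shows that the mass of $\nu$ outside $B(z',\delta)$ is at most $C\delta^{-d}(|z|-|z'|)$. Thus $\nu$ concentrates at $z'$. Finally, $v\mapsto|z-v|^{-d}$ is bounded and uniformly continuous on $V$.
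\end{proof}

We next bound the probability of several close approaches to one sphere.

\begin{lemma}\label{approach}
For $K>1$ there are $C,\varepsilon_0>0$ with the following property. Let $1/K\le r\le K$, $\varepsilon\le\varepsilon_0$, $j\geq 1$ and $w_1,\dots,w_j\in\partial B(c,r)$, not necessarily distinct. Consider the event that $X$ never enters $B(c,r-\varepsilon)$ and that there are times $s_1\le t_1\le\dots\le s_j\le t_j$ with
\[
|X_{s_i}-w_i|>1/K,\qquad|X_{t_i}-w_i|<\varepsilon,\qquad i=1,\dots,j.
\]
From any starting point, this event has probability at most $(C\varepsilon^d)^j$.
\end{lemma}

\begin{proof}
Take $c=0$ and $\rho=r-3\varepsilon$, and let $T$ be the entrance time into $B(0,\rho)$. Let $e(y)=\P_y(T=\infty)$, and let $G$ be the Green function of $X$ killed at $T$. Put $I(\zeta)=\int_0^\zeta(1+u)^{-d/2}u^{\alpha/2-1}\dd u$. For $|y|,|v|>\rho$ we have
\[
e(y)=\frac{I(|y|^2/\rho^2-1)}{I(\infty)},\qquad
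G(y,v)=\frac{\text{const}}{|y-v|^{d-\alpha}}\,I\left(\frac{(|y|^2-\rho^2)(|v|^2-\rho^2)}{\rho^2|y-v|^2}\right).
\]
See \cite{BGR} and \cite[Lemma 5.1]{KRS}; for $\alpha=2$ these formulae are classical. Since $I(\zeta)$ is comparable to $1\wedge\zeta^{\alpha/2}$, it follows that
\[
G(y,v)\le C\varepsilon^{\alpha/2}e(y),\qquad|y-w_i|\ge1/K,\quad v\in B(w_i,2\varepsilon).
\]

Let $D_i$ be the entrance time into $B(w_i,\varepsilon)$. After $D_i$, the process stays in $B(w_i,2\varepsilon)$ for an expected time of at least $\varepsilon^\alpha/C$. That ball is disjoint from $B(0,\rho)$. Hence $\P_y(D_i<T)\le C\varepsilon^{d-\alpha/2}e(y)$ whenever $|y-w_i|\ge1/K$. Also $e(X_{D_i})\le C\varepsilon^{\alpha/2}$, so
\begin{equation}\label{onestep}
\P_y(D_i<\infty,\ T=\infty)\le C\varepsilon^d\,\P_y(T=\infty),\qquad|y-w_i|\ge1/K .
\end{equation}

Put $T_0=0$. Let $S_i$ be the first time after $T_{i-1}$ at which $|X-w_i|>1/K$, and let $T_i$ be the next entrance time into $B(w_i,\varepsilon)$. Applying \eqref{onestep} at time $S_i$ gives
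\[
\P_x(T_i<\infty,\ T=\infty)\le C\varepsilon^d\,\P_x(T_{i-1}<\infty,\ T=\infty).
\]
The event in the statement is contained in $\{T_j<\infty,\ T=\infty\}$.
\end{proof}

By scaling and the zero--one laws, $X$ visits any fixed open cone with apex $X_0$ at arbitrarily small and arbitrarily large times. Countably many cones suffice to deduce two facts.
\begin{gather}
\text{For every finite stopping time $S$, almost surely $X_S\notin Z$.}\label{stop}\\
\text{Almost surely, $\cR$ meets every open half-space.}\label{half}
\end{gather}

A \emph{$j$-configuration} is a list $(c,r,z_1,\dots,z_j)$ in which the $z_i$ are distinct points of $\partial B(c,r)$. It is \emph{realised} if $B(c,r)$ is empty and all the $z_i$ belong to $\cR$.

\begin{lemma}\label{avoid}
Let $\mathcal S$ be a set of $j$-configurations which is a countable union of bounded sets of upper box dimension less than $jd$. Almost surely, no element of $\mathcal S$ is realised.
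\end{lemma}

\begin{proof}
By \eqref{stop}, $x\notin Z$. We may therefore assume that $\mathcal S$ is a single such bounded set, that $1/K\le r\le K$ on it, and that $x,z_1,\dots,z_j$ are at mutual distances greater than $2/K$.

Cover $\mathcal S$ by $o(\varepsilon^{-jd})$ subsets of diameter at most $\varepsilon/3$, and choose an element $(c,r,w_1,\dots,w_j)$ in each. If any element of that subset is realised, then $X$ avoids $B(c,r-\varepsilon)$ and visits all the balls $B(w_i,\varepsilon)$ in some order. By Lemma \ref{approach}, this has probability at most $j!(C\varepsilon^d)^j$. Sum over the subsets and let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{tess}}\label{sec3}

\emph{Part (i).} An affinely dependent subset of a sphere contains a minimal one, $\{z_1,\dots,z_j\}$, with $4\le j\le d+2$. The point $z_j$ lies on the $(j-3)$-dimensional sphere in which the affine hull of the others meets $\partial B(c,r)$. Such configurations form a manifold of dimension
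\[
(d+1)+(j-1)(d-1)+(j-3)=jd-1 .
\]
Lemma \ref{avoid} applies.

\medskip
\emph{Part (ii).} Suppose that $z\in Z$ has two times $s<t$. Then $z\ne x$, and the path is not constant on $(s,t)$. Hence, for some integer $K\ge |z|$, the path is at distance greater than $2/K$ from $z$ both at time $0$ and at some time in $(s,t)$. Increasing $K$, we may also assume that $z$ is a contact of an empty ball of radius exactly $1/K$.

For fixed $K$, the possible pairs consisting of the centre and $z$ form a bounded set of dimension $2d-1$. Cover this set as in Lemma \ref{avoid}, and apply Lemma \ref{approach} with $j=2$ and $w_1=w_2$. The probability in question is $O(\varepsilon^{1-2d}\varepsilon^{2d})$, and is therefore zero.

If two points of $Z$ had the same time, it would be a jump time $S$ with $X_S\in Z$. The jump times are exhausted by countably many stopping times, so \eqref{stop} excludes this.

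\medskip
For part (iii) we need an estimate for cones which are almost half-spaces.

\begin{lemma}\label{cone}
Let $0<\beta<\alpha/2$. There is $M\ge3$ such that the following holds. If $T$ is the entrance time into $\mathcal K=\{y:y_1<-|y|/M\}$ and $\varsigma_\rho$ is the exit time from $B(0,\rho)$, then
\[
\P_y(\varsigma_\rho\le T)\le(M\delta/\rho)^\beta,\qquad|y|\le\delta\le\rho .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\phi\ge0$ which vanishes on $B(0,1/2)$ and equals $|y|^\beta$ outside $B(0,1)$. Since $\beta<\alpha$, the generator of $X$ applied to $\phi$ is bounded on $B(0,1)$. Dynkin's formula for $M^\beta\phi(\cdot/M)$ gives
\[
\E_y\big[|X_{\varsigma_M}|^\beta;\,\varsigma_M\le T\big]\le CM^{\beta-\alpha}\,\E_y[\varsigma_M\wedge T],\qquad|y|\le1 .
\]
Before $\varsigma_M\wedge T$, the first coordinate of $X$ stays in $(-2,2M)$. Its mean exit time from an interval $(a,b)$ is a constant multiple of $((y_1-a)(b-y_1))^{\alpha/2}$; see \cite{Get}. The right-hand side is therefore at most $CM^{\beta-\alpha/2}$, with $C$ independent of $M$. Fix $M$ so that this is at most $1$.

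Set $S_0=0$ and $a_0=\delta$. Let $S_{n+1}$ be the exit time from $B(0,Ma_n)$, and let $a_{n+1}=|X_{S_{n+1}}|$. By scaling, $a_n^\beta\mathbf 1(S_n\le T)$ is a supermartingale. On $\{\varsigma_\rho\le T\}$, the last $n$ with $S_n\le\varsigma_\rho$ has $a_n\ge\rho/M$. The maximal inequality gives the result.
\end{proof}

\emph{Part (iii).} The assertion is translation invariant, so we may take $X_0$ uniform on $B(0,1)$. Let $Z_n$ be the set of contacts in $B(0,n)$ of empty balls of radius at least $1/n$. Fix $\beta$ and $M$ as in Lemma \ref{cone}. There are $\rho>0$ and finitely many rotated copies of $\mathcal K$ with the following property: for each $z\in Z_n$, one of the copies, again denoted $\mathcal K$, satisfies
\[
(z+\mathcal K)\cap B(z,2\rho)\cap\cR=\emptyset .
\]
For a fixed copy and small $\delta$, we bound the probability that this happens for some $z\in\cR\cap B(w,\delta)$.

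Let $a$ be the unit vector along the axis of $\mathcal K$, and put $w'=w+4\delta a$. For every $y\in B(w,2\delta)$ we have $w'-y\in\mathcal K$, so that $w'+\mathcal K\subseteq y+\mathcal K$. Hence the deterministic set $(w'+\mathcal K)\cap B(w',\rho)$ is disjoint from $B(w,2\delta)$, and on our event $X$ never enters it. Let $T$ be its entrance time and $\varsigma$ the exit time from $B(w',\rho)$.

For $y\in B(w,2\delta)$, Lemma \ref{cone} gives $\P_y(\varsigma\le T)\le C\delta^\beta$. Splitting time at the exits from concentric balls of radii $2^l\delta$, it also gives
\[
\E_y[\varsigma\wedge T]\le C\sum_{l\ge0:\,2^l\delta\le\rho}2^{-l\beta}(2^l\delta)^\alpha\le C\delta^\beta .
\]
From $y$, the expected time spent in $B(0,1)$ before $T$ is therefore at most $C\delta^\beta$.

By symmetry of the killed Green function, our process spends an expected time of at most $C\delta^{d+\beta}$ in $B(w,2\delta)$ before $T$. It thus reaches $B(w,\delta)$ before $T$ with probability at most $C\delta^{d+\beta-\alpha}$. Having done so, it has $T=\infty$ with probability at most $C\delta^\beta$.

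It follows that the expected number of dyadic cubes of side $\delta$ meeting $Z_n$ is $O(\delta^{2\beta-\alpha})$. By Markov's inequality and the Borel--Cantelli lemma, $Z_n$ has upper box dimension at most $\alpha-2\beta$. Now let $\beta\uparrow\alpha/2$.

\medskip
\emph{Part (iv).} We use the standard lifting of spheres to affine functions; cf.\ \cite{ES}. For $B=B(c,r)$, put $\pi_B(y)=r^2-|y-c|^2$. Then $B$ is empty exactly when $\pi_B\le0$ on $\cR$, and any two such functions differ by an affine function.

Suppose that $w$ is interior to a Delaunay simplex with ball $B$, and that $B'\neq B$ is empty. The non-zero affine function $\pi_B-\pi_{B'}$ is non-negative at the vertices, hence positive at $w$. So $B$ is the unique empty ball maximising $\pi_B(w)$. This proves that the interiors are disjoint.

Now take any $w\notin\cR$. The empty balls containing $w$ have bounded radii, since otherwise they would accumulate at an empty half-space, contrary to \eqref{half}. So some empty ball $B$ maximises $\pi_B(w)$. The point $w$ lies in the convex hull of its contacts. Indeed, if it did not, there would be an affine function $\ell$ which is positive at $w$ and negative on the contacts. For small $t>0$, the function $\pi_B+t\ell$ would then define an empty ball with a larger value at $w$.

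Thus a point outside every Delaunay simplex lies in $\cR$ or in the convex hull of at most $d$ points of some $Z_n$. The set $\cR$ is Lebesgue null because points are polar. For each $n$, the union of those convex hulls is a Lipschitz image of the product of $Z_n^d$ with a $(d-1)$-dimensional simplex. By the proof of (iii), it has box dimension at most $d-1$, so it is null too. \hfill$\square$

\section{Proof of Theorem \ref{master}}\label{sec4}

The $(k+2)$-configurations whose ball belongs to the family form a $C^1$ image of a manifold of dimension $(k+1)+(k+2)(d-1)=(k+2)d-1$. By Lemma \ref{avoid},
\begin{equation}\label{noextra}
\text{almost surely, no empty $B_s$ has more than $k+1$ contacts.}
\end{equation}

Neither side of the formula charges $\{s:x\in\overline{B_s}\}$, by \eqref{stop}. It is therefore enough to work near a point $(s^*,\bz^*)$ at which the $z_i^*\in\partial B_{s^*}$ are distinct, $J>0$ and $x\notin\overline{B_{s^*}}$. Let $O^*$ and $V_i$ be the closed balls of radius $\eta$ about $s^*$ and $z_i^*$. Take $\eta$ so small that $O^*\subset O$, that the $V_i$ are at mutual distances at least $\eta$, and that $\operatorname{dist}(x,B_s)\ge\eta$ for $s\in O^*$.

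On the event that $\cR$ meets every $V_i$, define $f=(f_0,\dots,f_k)$ by
\[
f_i(s)=\min\{h(s,z):z\in\cR\cap V_i\},\qquad s\in O^* .
\]
Let $z_i(s)$ be the lexicographically first minimiser. For $z\in V_i$, the functions
\[
s\mapsto h(s,z)-\langle\nabla_sh(s^*,z_i^*),s\rangle
\]
have a common Lipschitz constant on $O^*$, which tends to $0$ with $\eta$. Their minimum over any set of $z$ has the same Lipschitz constant. Since $J(s^*,\bz^*)>0$, we may decrease $\eta$ so that $J>0$ on $O^*\times\prod_iV_i$ and
\begin{equation}\label{bilip}
|f(s)-f(s')|\ge\kappa|s-s'|,\qquad s,s'\in O^*,
\end{equation}
with a \emph{deterministic} constant $\kappa>0$.

Let $F\ge0$ be continuous and supported in $B(s^*,\eta/2)\times\prod_iB(z_i^*,\eta/2)$. We shall prove that
\begin{equation}\label{goal}
\E_x\Big[\sum_{\mathcal C}\frac FJ\Big]=\int_O\int_{(\partial B_s)^{k+1}}F(s,\bz)\,g_x(B_s,\bz)\,\sigma({\rm d}z_0)\cdots\sigma({\rm d}z_k)\dd s .
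\end{equation}
Replacing $F$ by $FJ$, this identifies the two measures in the theorem locally, and hence everywhere.

For $s\in O^*$, consider the shell $S=\{z:0\le h(s,z)<\varepsilon\}$. Let $\mathcal G_\varepsilon(s)$ be the event that
\begin{itemize}
\item $B_s$ is empty and $\cR\cap S\subseteq V_0\cup\dots\cup V_k$;
\item for $i<l$, the process never visits $S\cap V_i$ after it has visited $S\cap V_l$.
\end{itemize}
Define
\[
Y_\varepsilon(s)=F(s,\bz(s))\,\mathbf 1\big(\mathcal G_\varepsilon(s)\big)\,\mathbf 1\big(\varepsilon>f_0(s)>\dots>f_k(s)>0\big),
\]
with $Y_\varepsilon=0$ if $\cR$ misses some $V_i$. We evaluate $\E_x\int Y_\varepsilon(s)\dd s$ in two ways.

\begin{lemma}\label{path}
Almost surely and boundedly, as $\varepsilon\to0$,
\[
\frac{(k+1)!}{\varepsilon^{k+1}}\int_{O^*}Y_\varepsilon(s)\dd s\longrightarrow\sum_{\mathcal C}\frac FJ .
\]
\end{lemma}

\begin{proof}
By \eqref{bilip}, the set on which $Y_\varepsilon\ne0$ has diameter at most $C\varepsilon$. This gives boundedness.

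A non-zero term of the sum requires $f(s)=0$, and $f$ has at most one zero. If it has none, both sides vanish for small $\varepsilon$. So suppose that $f(s_0)=0$. Only values of $s$ within $C\varepsilon$ of $s_0$ matter. If $B_{s_0}$ is not empty, then neither are the nearby balls, and again both sides vanish for small $\varepsilon$.

Suppose that $B_{s_0}$ is empty. By \eqref{noextra}, it has one contact $z_i$ in each $V_i$ and no others. Let $\varepsilon\to0$ and $s\to s_0$. By compactness, the set $\cR\cap\{h(s,\cdot)<\varepsilon\}$ lies in arbitrarily small neighbourhoods of these contacts, and $z_i(s)\to z_i$. If $F(s_0,\bz)=0$, the limit is therefore zero, as required. Otherwise $s_0$ and the $z_i$ are interior to $O^*$ and the $V_i$.

The times of visits to $S\cap V_i$ are bounded, by transience. Any limit point $t$ of them has $z_i\in\{X_t,X_{t-}\}$. By Theorem \ref{tess}(ii), these times converge to $t(z_i)$, and the $t(z_i)$ are distinct. Hence, for small $\varepsilon$ and every $s$ with $\varepsilon>f_0(s)>\dots>f_k(s)>0$, the event $\mathcal G_\varepsilon(s)$ holds if and only if $t(z_0)<\dots<t(z_k)$.

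Finally,
\[
h(s,z_i(s))-h(s_0,z_i(s))\le f_i(s)-f_i(s_0)\le h(s,z_i)-h(s_0,z_i).
\]
So $f_i$ is differentiable at $s_0$, with gradient $\nabla_sh(s_0,z_i)$. The set of $s$ just described therefore has volume asymptotic to $\varepsilon^{k+1}/((k+1)!\,J(s_0,\bz))$.
\end{proof}

\begin{lemma}\label{mean}
Uniformly in $s\in O^*$, as $\varepsilon\to0$,
\[
\frac{(k+1)!}{\varepsilon^{k+1}}\,\E_x[Y_\varepsilon(s)]\longrightarrow\int_{(\partial B_s)^{k+1}}F(s,\bz)\,g_x(B_s,\bz)\,\sigma({\rm d}z_0)\cdots\sigma({\rm d}z_k).
\]
\end{lemma}

\begin{proof}
Fix $s$ and move the origin to $c(s)$. Let $z_k$ be the point of closest reach. Define
\[
M_\varepsilon=\sum F(s,\bz)\,\mathbf 1\big(v_1\in V_1,\dots,v_k\in V_k,\ h(s,z_0)<\varepsilon,\ h(s,z_k)>0\big).
\]
The sum is over all chronologically ordered $k$-tuples of distinct ladder jumps $(z_0,v_1),\dots,(z_{k-1},v_k)$. Apply Lemma \ref{ladder} $k$ times, and then Theorem \ref{KRS} from $v_k$. This gives
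\[
\E_x[M_\varepsilon]=\int_{\varepsilon>h(s,z_0)>\dots>h(s,z_k)>0}F(s,\bz)\,U(x,z_0)\prod_{i=1}^kQ_{V_i}(z_{i-1},z_i)\dd z_0\cdots{\rm d}z_k .
\]
By Lemma \ref{kernel} and polar coordinates, $(k+1)!\,\varepsilon^{-k-1}\E_x[M_\varepsilon]$ converges uniformly to the stated limit. It remains to compare $M_\varepsilon$ with $Y_\varepsilon(s)$.

On $\mathcal G_\varepsilon(s)$ the two agree almost surely. Indeed, consider a non-zero term of $M_\varepsilon$. For $i<k$, the point $z_i$ is the radial minimum of the path before it reaches $v_{i+1}\in S\cap V_{i+1}$. After that time the path does not return to $S\cap V_i$. Thus $z_i$ is the unique minimiser of $h(s,\cdot)$ on $\cR\cap V_i$, and the same is clearly true of $z_k$. So there is at most one non-zero term, and it equals $Y_\varepsilon(s)$.

Conversely, suppose that $Y_\varepsilon(s)\ne0$. Then $z_k(s)$ is the point of closest reach. For $i<k$, the visits to $S$ before $z_i(s)$ lie in $V_0\cup\dots\cup V_i$, where $h\ge f_i(s)$ on $\cR$. Hence $z_i(s)$ is a radial minimum. The next lower values occur in $V_{i+1}$, so $z_i(s)$ starts a ladder jump which ends in $V_{i+1}$. This produces the required term of $M_\varepsilon$.

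Off $\mathcal G_\varepsilon(s)$ we have $Y_\varepsilon(s)=0$, so we must bound the contribution of $M_\varepsilon$. Let $L$ be the greatest length of a chronological sequence of visits to $S$ whose consecutive positions are at least $\eta/2$ apart. Cover $S$ by $C\varepsilon^{1-d}$ balls of radius $2\varepsilon$ centred on $\partial B_s$. Lemma \ref{approach} and a union bound give
\begin{equation}\label{L}
\P_x(B_s\text{ is empty},\ L\ge n)\le(C\varepsilon)^n,\qquad n\ge1,
\end{equation}
with $C$ independent of $n$ and $s$.

If $M_\varepsilon\ne0$, then $B_s$ is empty. Each ladder jump that contributes has both ends in $S$, at distance at least $\eta$ from each other. One of those ends is at distance at least $\eta/2$ from any previously chosen point. So at most $L$ ladder jumps contribute, and $M_\varepsilon\le\|F\|_\infty L^k$.

If, in addition, $\mathcal G_\varepsilon(s)$ fails, then $L\ge k+2$. To see this, take a non-zero term $\bz$. A visit to $S$ outside all the $V_i$ is at distance at least $\eta/2$ from each $z_i$, and can be inserted into the sequence $z_0,\dots,z_k$. If there is no such visit, the successive labels of the visits to $S$ contain $0,1,\dots,k$ as a subsequence but are not monotone. They therefore change at least $k+1$ times.

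By \eqref{L}, we conclude that
\[
0\le\E_x[M_\varepsilon]-\E_x[Y_\varepsilon(s)]\le\|F\|_\infty\sum_{n\ge k+2}n^k(C\varepsilon)^n=O(\varepsilon^{k+2}).\qedhere
\]
\end{proof}

Lemmas \ref{path} and \ref{mean}, together with Fubini's theorem, give \eqref{goal}. \hfill$\square$

\section{Delaunay simplices and M\"obius invariance}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{master} with $k=d$ and $s=(c,r)$. For $z_i=c+ru_i$ we have $\nabla_sh(s,z_i)=-(u_i,1)$, so $J=d!\operatorname{Vol}(\operatorname{conv}\bu)$. By Theorem \ref{tess}(i), the set $\mathcal C$ lists every Delaunay simplex exactly once. The spherical Blaschke--Petkantschin formula \cite[Theorem 7.3.1]{SW} states that
\[
{\rm d}z_0\cdots{\rm d}z_d=J\,\sigma({\rm d}z_0)\cdots\sigma({\rm d}z_d)\dd c\dd r ,
\]
where $\sigma$ is taken on $\partial B(c,r)$. This gives the first assertion.

By rotation and scaling about $x$, the probability that $w$ is interior to a Delaunay simplex is the same for all $w\ne x$. By Theorem \ref{tess}(iv) and Fubini's theorem, it equals one, and the simplex is unique. Its density follows by restricting the first assertion to simplices which contain $w$.
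\end{proof}

\begin{proof}[Proof of Corollary \ref{shape}]
Use the same family in Theorem \ref{master}. For $i\ge1$,
\[
\Lambda(z_i-z_{i-1})\,\sigma({\rm d}z_i)=\frac\alpha r\,\frac{\sigma_1({\rm d}u_i)}{|u_i-u_{i-1}|^d}.
\]
By rotation invariance, the integral over $u_1,\dots,u_d$ does not depend on $u_0$, and it equals $(\alpha/r)^d\mu(\Phi)$. The remaining integral over $z_0$ is \eqref{m}. This proves the first formula.

Under $\P_0$, the map $X\mapsto(2X_{2^{-\alpha}t},t\geq 0)$ is a Bernoulli shift. Indeed, it shifts the independent, identically distributed sequence of rescaled increment processes on the intervals $[2^{n\alpha},2^{(n+1)\alpha}]$, $n\in\mathbb Z$. Apply Birkhoff's theorem to the sum over simplices with $1/2<r\le1$ and $|c|\le Kr$. Since $m_0(c,r)=r^{-1}m_0(c/r,1)$, this sum has mean
\[
(\log2)\,\alpha^d\mu(\Phi)\int_{|c|\le K}m_0(c,1)\dd c<\infty .
\]
The second formula follows along dyadic $\varepsilon$, and then in general by monotonicity.

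When $d=2$, the pair $(a,b)$ is uniform under $\sigma_1^{\otimes3}$, with density $2/\pi^2$. Also $|u_0-u_1|=2\sin b$, $|u_1-u_2|=2\sin a$ and $J=4\sin a\sin b\sin(a+b)$. The density of $\mu$ with respect to $\sigma_1^{\otimes3}$ is therefore $(\cot a+\cot b)/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mob}]
Take $y=0$ and let $\iota z=z/|z|^2$. By the Riesz--Bogdan--\.Zak transform \cite{BZ}, which is classical for $\alpha=2$, the process $X$ under $\P_{x,0}$ is a time change of $\iota X$ under $\P_{\iota x}$. By \eqref{half}, no ball whose closure contains $0$ is empty under $\P_{x,0}$. Any other ball $B$ is sent to a ball $\iota B$ of radius $1/q_B(0)$, and
\begin{equation}\label{inv}
q_{\iota B}(\iota x)=\frac{q_B(x)}{|x|^2},\qquad|\iota z-\iota z'|=\frac{|z-z'|}{|z||z'|}.
\end{equation}

Apply Theorem \ref{master} to the family $\iota B_s$, with associated function $\tilde h$. The functions $\tilde h(s,\iota z)$ and $h(s,z)$ have the same zero set and the same sign. Their gradients in $(s,z)$ are therefore proportional on that set, and comparing $z$-gradients shows that the factor is $|z|^{-2}$. Surface measure is multiplied by $|z|^{-2(d-1)}$. Theorem \ref{master} thus holds under $\P_{x,0}$ with the density
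\[
g_{\iota x}(\iota B,\iota\bz)\prod_{i=0}^k|z_i|^{-2d}.
\]
By \eqref{inv}, this equals $g_{x,0}(B,\bz)$.

For a M\"obius map $\varphi$ as in the statement, $q_B(x)$ is multiplied by $|\varphi'(x)|$ and $|z-z'|$ by $(|\varphi'(z)||\varphi'(z')|)^{1/2}$. In $g_{x,y}$ the factors belonging to $x$ and to $y$ cancel. Each $z_i$ contributes $|\varphi'(z_i)|^{-d}$, which cancels the Jacobian of ${\rm d}z_i$.
\end{proof}

\section{Proof of Theorem \ref{euler}}\label{sec6}

Fix $r>0$, and let $\Sigma=\{c:\operatorname{dist}(c,\cR)=r\}$. By the contacts of $c\in\Sigma$ we mean those of $B(c,r)$. Lemma \ref{avoid} excludes each of the following almost surely.
\begin{itemize}
\item A point of $\Sigma$ with three contacts (dimension $5<6$).
\item A point of $\Sigma$ with two antipodal contacts (dimension $3<4$).
\item A point of $\Sigma\cap\partial W$ with two contacts (dimension $3<4$).
\item A point $c\in\Sigma\cap\partial W$ with a contact $z$ such that $c-z$ is normal to $\partial W$ (dimension $1<2$).
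\end{itemize}

Let $c^*\in\Sigma$. By the first two items, we may choose coordinates in which all its contacts lie strictly below it. Near $c^*$, the set $\cR_r$ is then the subgraph of
\[
\psi(t)=\max_z\Big(z_2+\sqrt{r^2-(t-z_1)^2}\Big),
\]
and $\Sigma$ is its graph. Here $z$ runs over the points of $\cR$ in small closed neighbourhoods of the contacts. The function $\psi$ is a maximum of smooth functions with uniformly bounded second derivatives. So it is semiconvex, and $\psi'$ has bounded variation. Its one-sided derivatives are the slopes of circles centred at contacts. The jumps of $\psi'$ occur exactly at the points of $\Sigma$ with two contacts, which we call \emph{corners}. Let $\vartheta\in(0,\pi)$ denote the angle subtended at a corner by its contacts.

Parametrise $\Sigma$ locally by arc length as $\gamma(t)$, with $\cR_r$ on the left. Let $n(t)$ be the right-continuous outward normal. At a corner, the tangent turns by $-\vartheta$. We claim that the rest of the turning is exactly ${\rm d}t/r$. Indeed, $\gamma-rn$ has bounded variation and takes its values in $Z$, which has zero length by Theorem \ref{tess}(iii). The diffuse part of the derivative of a function of bounded variation vanishes on the preimage of any set of zero length \cite[Proposition 3.92]{AFP}. So the diffuse part of ${\rm d}n$ is $\gamma'(t)\dd t/r$, as claimed.

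By the last two items above, $\Sigma$ crosses $\partial W$ transversally at a finite number $N_r$ of points. Hence $\cR_r\cap W$ is bounded by finitely many disjoint Jordan curves, with no cusps and with tangents of bounded variation. By the theorem of turning tangents, their total turning is $2\pi\chi(\cR_r\cap W)$. Writing $L_r$ for the length of $\Sigma\cap W$, we obtain
\begin{equation}\label{GB}
\Big|\,2\pi\chi(\cR_r\cap W)-\frac{L_r}r+\sum_{\text{corners in }W}\vartheta\,\Big|\le2\pi+\pi N_r .
\end{equation}
We now compute the means of $L_r$, of the sum, and of $N_r$ from Theorem \ref{master}, keeping the radius fixed.

First take $k=0$, with the centre moving along a vertical line, so that $J=|n_2|$. By the area formula, $\int_{\Sigma\cap W}n_2^2\dd t$ is obtained by summing $|n_2|$ over the points of $\Sigma\cap W$ on each vertical line and then integrating over the lines. Its mean is therefore
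\[
\int_W\int_{\partial B(c,r)}\frac{(c_2-z_2)^2}{r^2}\,U_x(B(c,r),z)\,\sigma({\rm d}z)\dd c .
\]
Adding the same identity for horizontal lines gives
\[
\E_x[L_r]=\int_Wm_x(c,r)\dd c .
\]

Next take $k=1$ and $s=c$, so that $J=\sin\vartheta$. For each $z_0\in\partial B(c,r)$,
\[
\int_{\partial B(c,r)}\vartheta\sin\vartheta\,\Lambda(z_1-z_0)\,\sigma({\rm d}z_1)
=\frac{\alpha}{2\pi r}\int_0^\pi\vartheta\cot(\vartheta/2)\dd\vartheta=\frac{\alpha\log2}r .
\]
Hence
\[
\E_x\Big[\sum_{\text{corners in }W}\vartheta\Big]=\frac{\alpha\log2}r\int_Wm_x(c,r)\dd c .
\]

Finally take $k=0$, with the centre moving along $\partial W$ at unit speed. Then $J\le1$, and $x\notin\partial W$, so \eqref{m} gives $\E_x[N_r]=O(r^{1-\alpha})$ as $r\to0$.

Substituting in \eqref{GB}, we find that
\[
\E_x[\chi(\cR_r\cap W)]=\frac{1-\alpha\log2}{2\pi r}\int_Wm_x(c,r)\dd c+O(1+r^{1-\alpha}).
\]
In the plane, \eqref{m} reads
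\[
m_x(c,r)=\frac{2\sin(\pi\alpha/2)}\pi\,r^{1-\alpha}(|x-c|^2-r^2)^{\alpha/2-1},\qquad|x-c|>r .
\]
The last factor has integral $O(r^\alpha)$ over $r<|x-c|\le2r$. Elsewhere it is bounded by a multiple of the integrable function $|x-c|^{\alpha-2}$. Multiplying by $r^\alpha$ and using dominated convergence completes the proof. \hfill$\square$

\end{document}
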